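\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\newcommand{\Pb}{\mathbb P}
\newcommand{\eps}{\varepsilon}\newcommand{\dd}{\,\mathrm d}
\newcommand{\FC}{\mathcal FC_b^\infty}
\newcommand{\cA}{\mathcal A}\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}\newcommand{\cI}{\mathcal I}\newcommand{\cE}{\mathcal E}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
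\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dist}{dist}

\title{Essential m-dissipativity for a singular stochastic Hamiltonian system:\\ the sine-Gordon model for all $\beta^2<4\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the renormalised sine-Gordon equation on the two-dimensional torus, with friction and space-time white noise, as a degenerate infinite dimensional stochastic Hamiltonian system. We prove that its Kolmogorov operator, defined on smooth cylinder functions, is essentially m-dissipative on $L^2(\mu^\Phi)$, where $\mu^\Phi$ is the Gibbs measure. This holds for every coupling, every friction and all $\beta^2<4\pi$, the whole range in which the force is square integrable with respect to the free field. Without friction, the Liouville operator is essentially skew-adjoint. The difficulty is that the force is a distribution, too rough to be controlled by the noise or, for $\beta^2\ge2\pi$, by the energy estimate for the wave equation. We show that the equilibrium solution has the same law on all spacelike surfaces, and use this to differentiate the transition semigroup in the direction of the force. As applications, we obtain uniqueness for the Fokker--Planck equation and the martingale problem among all solutions with square integrable densities, and hypocoercivity for positive friction.
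\end{abstract}

\section{Introduction}

Let $\T^2=\R^2/(2\pi\Z)^2$, $\gamma\ge0$, $\lambda\in\R$ and $\beta>0$. This article concerns the degenerate stochastic Hamiltonian system
\begin{equation}\label{sde}
\begin{aligned}
\mathrm dX_t&=Y_t\dd t,\\
\mathrm dY_t&=-\gamma Y_t\dd t-(1-\Delta)X_t\dd t-D\Phi(X_t)\dd t+\sqrt{2\gamma}\dd B_t ,
\end{aligned}
\end{equation}
where $B$ is a cylindrical Wiener process on $L^2(\T^2)$ and
\[
\Phi(u)=-\frac\lambda\beta\int_{\T^2}{:}\cos\beta u{:}\dd x,\qquad D\Phi(u)=\lambda\,{:}\sin\beta u{:}\,.
\]
The colons denote Wick ordering. Equation \eqref{sde} is the hyperbolic, or canonical, stochastic quantisation of the sine-Gordon model. Its Gibbs measure is $\mu^\Phi\propto e^{-\Phi}\mu_1\otimes\mu_2$, with $\mu_1$ the Gaussian free field and $\mu_2$ white noise. On the space $\FC$ of smooth bounded functions of finitely many Fourier modes, its Kolmogorov operator is
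\[
L^\Phi f=\gamma\tr[D_2^2f]-\gamma\br{v,D_2f}+\br{v,D_1f}-\br{(1-\Delta)u+D\Phi(u),D_2f}.
\]
Here $D_1$ and $D_2$ are the $L^2(\T^2)$-gradients in the position $u$ and the velocity $v$.

Our main result, Theorem~\ref{main}, states that \emph{$(L^\Phi,\FC)$ is essentially m-dissipative on $L^2(\mu^\Phi)$ whenever $\beta^2<4\pi$}. Thus the formula above determines exactly one strongly continuous contraction semigroup. The range of $\beta$ cannot be enlarged within this framework, because the force has infinite variance under $\mu_1$ once $\beta^2\ge4\pi$.

Our starting point is the work of Eisenhuth and Grothaus \cite{EG}. They prove essential m-dissipativity for infinite dimensional stochastic Hamiltonian systems with multiplicative noise, under an approximation assumption on the potential, and derive hypocoercivity from it. Their approach measures the force against the noise. In their application to second order reaction-diffusion equations, the field is a function of one variable, the force is composed with a smoothing operator, and one item of the assumption remains a conjecture. In \eqref{sde}, the potential is unbounded from both sides and $D\Phi(u)$ is a distribution of regularity just below $-\beta^2/4\pi$. In particular it lies outside the range $L^2(\T^2)$ of the noise. For symmetric operators from two-dimensional field theory with a smoothed diffusion coefficient, core theorems are proved in \cite{LR,DT,AKMR}. We know of no earlier published core theorem for a wave equation that needs renormalisation.

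Solutions of \eqref{sde} were constructed by Oh, Robert, Sosoe and Wang \cite{ORSW} for $\beta^2<2\pi$. Zine \cite{Zine} reached $\beta^2\approx2.046\pi$ by combining Fourier restriction norms with covariance estimates near the light cone, and identified $6\pi$ as a critical value. As these results do not cover our range, we build a solution along the way. A construction of solutions gives one m-dissipative extension of $L^\Phi$, and its uniqueness statement is restricted to a class of regular paths. Essential m-dissipativity excludes all other extensions and removes that restriction.

By the Lumer--Phillips theorem, we have to show that $(1-L^\Phi)(\FC)$ is dense. We apply a Mehler operator to time integrals of the transition semigroup, in the spirit of the commutator method of Ambrosio and Figalli \cite{AF}. The problem then becomes a bound on the derivative of the semigroup in the velocity direction $D\Phi(u)$. Two ingredients provide it.

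The first is that the equilibrium solution, restricted to a spacelike surface, has the same law as at a fixed time. This comes from a Gaussian integration by parts, a form of the classical KMS condition \cite{GV}, together with finite speed of propagation. The wave kernel is a superposition of measures on light cones, so static estimates become space-time estimates for the nonlinear solution. They yield a Lipschitz bound for the flow whose constant has all moments. The second ingredient deals with the direction $D\Phi(u)$, which is too rough for that Lipschitz bound. It is a four-point estimate that uses the cancellation of charges familiar from \cite{HS}.

Barashkov, Di Ges\`u and Laarne \cite{BDL} recently proved hypocoercivity for \eqref{sde} when $\beta^2<2\pi$, and for its lattice approximations when $\beta^2<4\pi$. We use their idea of controlling the Hessian by a logarithmic Sobolev inequality, within the method of \cite{DMS,GS}, to obtain the continuum statement in the full range.

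In summary, for $0<\beta^2<4\pi$ and all $\lambda\in\R$ we prove the following.
\begin{itemize}
\item $(L^\Phi,\FC)$ is essentially m-dissipative on $L^2(\mu^\Phi)$, and essentially skew-adjoint if $\gamma=0$ (Theorem~\ref{main}).
\item For $\gamma>0$, the semigroup generated by its closure converges exponentially fast to equilibrium (Theorem~\ref{hypo}).
\item The Fokker--Planck equation and the martingale problem have unique solutions in the class of $L^2(\mu^\Phi)$ densities, with no regularity condition on the paths (Corollary~\ref{unique}).
\end{itemize}
Unlike \cite{EG}, we treat additive noise only.

\section{Preliminaries}

Set $U=H^{-1}(\T^2)$, $V=H^{-2}(\T^2)$ and $W=U\times V$. The centred Gaussian measures $\mu_1$ on $U$ and $\mu_2$ on $V$ have covariances $(1-\Delta)^{-1}$ and $\mathrm{Id}$ with respect to $L^2(\T^2)$, and $\mu=\mu_1\otimes\mu_2$. The pairing $\br{\cdot,\cdot}$ is bilinear and $\br x=(1+|x|^2)^{1/2}$. On $\T^2$, $|x|$ is the distance to $0$. Sums over $K,M,N$ run through $\{1,2,4,\dots\}$. The Littlewood--Paley operator $P_N$ has a radial symbol $p_N(\xi)$, supported in $|\xi|\le2N$ and, if $N\ge2$, in $|\xi|\ge N/2$.

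Throughout, we fix $T>0$ and
\[
\alpha=\frac{\beta^2}{4\pi}<1,\qquad \max\{\alpha,\tfrac34\}<a<1,\qquad b=1-a+\alpha\in(0,1),\qquad q=\frac2{2-a}.
\]
Constants may depend on these parameters and on $\gamma$ and $\lambda$.

Choose a real radial function $\rho$ with $\hat\rho\in C_c^\infty(\R^2)$, $0\le\hat\rho\le\hat\rho(0)=1$ and $|\rho(x)|\le Ce^{-3|x|^{1/2}}$. A Gevrey bump function of order less than two will do for $\hat\rho$. For $0<\eps\le\frac12$, let $J_\eps$ be the Fourier multiplier $(1-\eps)\hat\rho(\eps\xi)$. It has finite rank and norm less than one.

Let $\cS(t)h$ solve $\partial_t^2y+\gamma\partial_ty+(1-\Delta)y=0$ with data $(0,h)$. For $t>0$, the kernel of $\cS(t)$ is the periodisation of
\begin{equation}\label{kernel}
e^{-\gamma t/2}\,\frac{\cos\big(\sqrt{(1-\gamma^2/4)(t^2-|x|^2)}\,\big)}{2\pi\sqrt{t^2-|x|^2}}\,1_{\{|x|<t\}} .
\end{equation}
We write $\Gamma(t,x)$ for the covariance of the position in the stationary solution of \eqref{sde} with $\lambda=0$. Then $G=\Gamma(0,\cdot)$ is the Green function of $1-\Delta$.

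\begin{lem}\label{log}
Uniformly in $|t|\le T$, $x$ and $\eps$,
\[
\Gamma(t,x)=-\tfrac1{2\pi}\log(|t|+|x|)+O(1),\qquad J_\eps\Gamma(t,x)=-\tfrac1{2\pi}\log(|t|+|x|+\eps)+O(1).
\]
The second formula holds for $J_\eps J_{\eps'}\Gamma$ with $\max\{\eps,\eps'\}$ in place of $\eps$, also if $\rho$ is replaced in either factor by another even Schwartz function of integral one.
\end{lem}
\begin{proof}
The function $\Gamma$ is even in $t$, and $\partial_t\Gamma=-\cS$ for $t>0$, as one checks mode by mode. Now use \eqref{kernel}, $G(x)=-\frac1{2\pi}\log|x|+O(1)$ and
\[
\int_{|x|}^t\frac{\mathrm dt'}{\sqrt{t'^2-|x|^2}}=\log\frac{t+\sqrt{t^2-|x|^2}}{|x|}\qquad(|x|<t).
\]
The remaining claims follow because the integral of $\big|\log\frac{|t|+|x-y|}{|t|+|x|+\eps}\big|$ against $\eps^{-2}\br{y/\eps}^{-4}\dd y$ is bounded.
\end{proof}

Define $\Theta_\eps(u)=\exp\big(i\beta J_\eps u+\frac{\beta^2}2J_\eps^2G(0)\big)$, so that $|\Theta_\eps|\le C\eps^{-\alpha}$, and
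\[
R_\eps(u)=\sup_NN^{-(1+a)/2}\|P_N\Theta_\eps(u)\|_\infty .
\]
The construction of the limit below is classical, see \cite{Fro,ORSW}. We need the following quantitative form.

\begin{lem}\label{static}
For $m\ge2$ and $\varphi\in L^q(\T^2)$, with $C$ independent of $m$, $\eps$ and $\varphi$,
\begin{equation}\label{mom}
\|\br{\Theta_\eps,\varphi}\|_{L^m(\mu_1)}\le Cm^{b/2}\|\varphi\|_{L^q},\qquad \|R_\eps\|_{L^m(\mu_1)}\le Cm^{b/2}.
\end{equation}
As $\eps\to0$, $\Theta_\eps$ converges in every $L^m(\mu_1;H^{-1})$ to a limit $\Theta$, which satisfies the same bounds. Moreover:
\begin{enumerate}
\item[(i)] the map $\varphi\mapsto\br{\Theta,\varphi}\in L^m(\mu_1)$ is sequentially weak-$*$ continuous on $L^\infty(\T^2)$;
\item[(ii)] if $O$ is open and $\varphi\in C_c^\infty(O)$, then $\br{\Theta(u),\varphi}$ is a.e.\ a function of $u|_O$.
\end{enumerate}
\end{lem}
\begin{proof}
The covariance $\int\Theta_\eps(x)\overline{\Theta_\eps(y)}\dd\mu_1=e^{\beta^2J_\eps^2G(x-y)}$ is at most $C|x-y|^{-2\alpha}$. The kernel of $(1-\Delta)^{-b}$ is at most $C|x-y|^{2b-2}$. By the Hardy--Littlewood--Sobolev inequality,
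\[
\int\|\varphi\Theta_\eps\|_{H^{-b}}^2\dd\mu_1\le C\iint\frac{|\varphi(x)\varphi(y)|}{|x-y|^{2a}}\dd x\dd y\le C\|\varphi\|_{L^q}^2 .
\]
Hence $\|\varphi\Theta_\eps\|_{H^{-b}}\le C\|\varphi\|_{L^q}$ on a set $A$ of measure at least $\frac12$. For $u\in A$ and $\|h\|_{H^1}\le\ell$,
\[
|\br{\Theta_\eps(u+h),\varphi}|\le\|\varphi\Theta_\eps(u)\|_{H^{-b}}\|e^{i\beta J_\eps h}\|_{H^b}\le C(1+\ell)^b\|\varphi\|_{L^q}.
\]
By Borell's isoperimetric inequality \cite{Bor}, the points $u+h$ fill a set of measure at least $1-e^{-\ell^2/2}$. This proves the first bound. The kernel of $P_N$ has $L^q$ norm at most $CN^a$. Bernstein's inequality and summation over $N$ give the second bound for large $m$, hence for all $m$.

By Lemma~\ref{log} and dominated convergence, the covariance of $\br{\Theta_\eps,\varphi}$ and $\br{\Theta_{\eps'},\varphi}$ tends to $\iint\varphi(x)\overline{\varphi(y)}e^{\beta^2G(x-y)}\dd x\dd y$, even if different mollifiers are used. With \eqref{mom}, this gives convergence to a limit that does not depend on the mollifier. A compactly supported mollifier gives (ii). Since $e^{\beta^2G}$ is integrable, the formula for the variance gives (i) for $m=2$, and \eqref{mom} extends it to all $m$.
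\end{proof}

We can now define
\[
\Phi=-\tfrac\lambda\beta\Re\br{\Theta,1},\quad D\Phi=\lambda\Im\Theta,\qquad \Phi_\eps=-\tfrac\lambda\beta\Re\br{\Theta_\eps,1},\quad D\Phi_\eps=\lambda J_\eps\Im\Theta_\eps .
\]
Let $\mu_1^\Phi$ be the probability measure proportional to $e^{-\Phi}\mu_1$, set $\mu^\Phi=\mu_1^\Phi\otimes\mu_2$, and do the same for $\Phi_\eps$. As $b<1$, \eqref{mom} implies
\begin{equation}\label{expmom}
\sup_\eps\int e^{cR_\eps^2}\dd\mu_1<\infty\quad\text{for all }c>0 .
\end{equation}
Since $|\Phi_\eps|+\|D\Phi_\eps\|_{H^{-1}}\le CR_\eps$, it follows that $e^{\pm\Phi_\eps}\to e^{\pm\Phi}$ in every $L^m(\mu_1)$.

\begin{rem}
The variance of $\Im\br{\Theta_\eps,1}$ under $\mu_1$ is $\iint\sinh(\beta^2J_\eps^2G(x-y))\dd x\dd y$. By Lemma~\ref{log} it diverges if $\beta^2\ge4\pi$.
\end{rem}

Finally, for independent $z=(u,v)$ and $z'$ with law $\mu$, set
\begin{equation}\label{mehler}
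\tilde z=(\tilde u,\tilde v)=J_\eps z+(1-J_\eps^2)^{1/2}z',\qquad \cM_\eps f(z)=\E[f(\tilde z)\mid z].
\end{equation}
The pair $(z,\tilde z)$ is exchangeable and $\E[\Theta(\tilde u)\mid z]=\Theta_\eps(u)$. The Mehler operator $\cM_\eps$ is symmetric, is a contraction on each $L^m(\mu)$, and tends strongly to the identity for $m<\infty$. It maps bounded measurable functions into $\FC$, because $J_\eps$ has finite rank and $\|J_\eps\|<1$.

\section{The Kolmogorov operator}

\begin{defn}
On $\FC$, set
\[
Sf=\gamma\tr[D_2^2f]-\gamma\br{v,D_2f},\qquad A^\Phi f=\br{(1-\Delta)u+D\Phi(u),D_2f}-\br{v,D_1f},
\]
and $L^\Phi=S-A^\Phi$, $\hat L^\Phi=S+A^\Phi$. We use the same notation with $\Phi_\eps$ or $0$ in place of $\Phi$.
\end{defn}

By Lemma~\ref{static}, these operators map $\FC$ into every $L^m(\mu)$, $m<\infty$. Integrating by parts for $\Phi_\eps$ and letting $\eps\to0$, we find
\[
\int L^\Phi f\,g\dd\mu^\Phi=\int f\,\hat L^\Phi g\dd\mu^\Phi,\qquad \int L^\Phi f\,f\dd\mu^\Phi=-\gamma\int\|D_2f\|_{L^2}^2\dd\mu^\Phi .
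\]
So $L^\Phi$ is dissipative on $L^2(\mu^\Phi)$. We denote its closure by $(L^\Phi,D(L^\Phi))$. The operator $\cM_\eps$ commutes with $L^0$ and $\hat L^0$, since $J_\eps$ acts as a scalar on each Fourier mode of $(u,v)$.

Let $\Pb^\Phi$ be the law of $(z,B)$ when $z$ has law $\mu^\Phi$ and is independent of $B$. Define $\Pb^{\Phi_\eps}$ and $\Pb^0$ likewise. These measures are equivalent, their relative densities have all moments, and $\Pb^{\Phi_\eps}\to\Pb^\Phi$ in total variation. Let $Z^\eps=(X^\eps,Y^\eps)$ solve \eqref{sde} with potential $\Phi_\eps$ and initial value $z$. It consists of a finite dimensional Langevin diffusion and independent linear modes, so it is stationary under $\Pb^{\Phi_\eps}$. We write $Z^0=(\Psi,\partial_t\Psi)$ for the solution with $\lambda=0$ and the same $(z,B)$.

\begin{defn}
A continuous $U$-valued process $(X_t)_{t\in[0,T]}$ is \emph{spacelike stationary} with law $\nu$ if the following holds. Whenever open sets $O_1,\dots,O_n$ and times $t_1,\dots,t_n$ satisfy $|t_i-t_j|<\dist(O_i,O_j)$ for $i\ne j$, the family $(X_{t_j}|_{O_j})_j$ has the law of $(u|_{O_j})_j$ under $\nu$.
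\end{defn}

\begin{prop}\label{spacelike}
Every limit in law in $C([0,T];U)$ of $X^{\eps_n}$ under $\Pb^\Phi$, $\eps_n\to0$, is spacelike stationary with law $\mu_1^\Phi$. In particular, $\Psi$ under $\Pb^0$ is spacelike stationary with law $\mu_1$.
\end{prop}
\begin{proof}
We first prove an approximate form of finite speed of propagation. The derivative $\zeta$ of $X^\eps$ with respect to the initial velocity, in a direction $h\in C_c^\infty(O)$, solves
\[
\partial_t^2\zeta+\gamma\partial_t\zeta+(1-\Delta)\zeta+\lambda\beta J_\eps\big(\Re\Theta_\eps(X^\eps)\,J_\eps\zeta\big)=0,\qquad(\zeta,\partial_t\zeta)(0)=(0,h).
\]
Put $\omega=\exp(\eps^{-1/2}(\dist(x,O)-t))$ and $e(t)=\int\omega^2(|\partial_t\zeta|^2+|\nabla\zeta|^2+\eps^{-\alpha}\zeta^2)\dd x$. The torus has diameter less than $5$, so a translation by $\eps y$ changes $\log\omega$ by at most $\eps^{-1/2}\min\{\eps|y|,5\}\le\sqrt{5|y|}$. The decay of $\rho$ therefore gives $\|\omega J_\eps f\|_{L^2}\le C\|\omega f\|_{L^2}$.

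In $e'(t)$, the term with $\partial_t\omega$ equals $-2\eps^{-1/2}e$. The term with $\nabla\omega$, produced by integration by parts, is at most $2\eps^{-1/2}e$. The others are at most $C\eps^{-\alpha/2}e$. Hence, if $\dist(O,O')\ge t+\delta$,
\begin{equation}\label{speed}
\|\zeta(t)\|_{L^2(O')}\le\exp\big(C\eps^{-\alpha/2}-\delta\eps^{-1/2}\big)\|h\|_{L^2},
\end{equation}
which tends to zero as $\eps\to0$.

Now let $O_j,t_j$ be as in the definition. Let $F_j(u)$ be a $C_b^\infty$ function of finitely many $\br{u,\varphi}$ with $\varphi\in C_c^\infty(O_j)$. Under $\Pb^{\Phi_\eps}$, consider
\[
\phi(t)=\E\prod_jF_j(X^\eps_{t_j\vee t}),\qquad\min t_j\le t\le\max t_j .
\]
At the left endpoint this is the expectation we want, and at the right endpoint it is $\int\prod_jF_j\dd\mu_1^{\Phi_\eps}$. The function $\phi$ is continuous, and for $t\notin\{t_j\}$
\[
\phi'(t)=\sum_{i:\,t_i<t}\E\Big[\br{Y^\eps_t,DF_i(X^\eps_t)}\prod_{j\ne i}F_j(X^\eps_{t_j\vee t})\Big].
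\]
The velocity $Y^\eps_t$ is a white noise, independent of $X^\eps_t$ and of the increments of $B$ after time $t$. We integrate by parts in it. The derivative falls only on factors with $t_j>t$. It produces $\br{DF_j(X^\eps_{t_j}),\zeta(t_j-t)}$, where $\zeta$ is the linearisation started at time $t$ with $h=DF_i(X^\eps_t)\in C_c^\infty(O_i)$. Since $t_j-t\le t_j-t_i<\dist(O_i,O_j)$, \eqref{speed} shows that $\phi'\to0$ uniformly. Letting $\eps\to0$ proves the claim.
\end{proof}

The next lemma turns this property into an estimate. Distributions on $\T^2$ are regarded as periodic distributions on $\R^2$. From now on, a spacelike stationary process has law $\mu_1^\Phi$ or $\mu_1$.

\begin{lem}\label{slice}
Let $X$ be spacelike stationary, $I\subset[0,T]$ a compact interval, and $k\in C^\infty(I\times\R^2)$ supported in $x$ in a ball of radius one. Extend $k$ by zero for $t\notin I$. For every $1$-Lipschitz function $\Sigma:\R^2\to\R$ and $m\ge2$,
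\[
\Big\|\int_I\br{\Theta(X_t),k(t,\cdot)}\dd t\Big\|_{L^m}\le Cm^{b/2}\int_\R\|k(t+\Sigma(\cdot),\cdot)\|_{L^q(\R^2)}\dd t .
\]
\end{lem}
\begin{proof}
Fix $\delta\in(0,1)$. Let $g$ be smooth and $\Z^2$-periodic, with mean one and support within distance $\delta/4$ of $\Z^2$. Set $g_\ell=g(\cdot/\ell)$. Then $g_\ell\to1$ weak-$*$ as $\ell\to0$. By Lemma~\ref{static}(i), the integral on the left is the $L^m$ limit of the same integral with $kg_\ell$ in place of $k$.

Let $x_j$ be the points of $\ell\Z^2$ within distance $\ell$ of the ball. Let $O_j$ be the open disc of radius $\delta\ell/3$ around $x_j$, and put $t_j=(1-\delta)\Sigma(x_j)$. For small $\ell$, distances between these discs are the same in $\R^2$ and in $\T^2$, and $|t_i-t_j|<\dist(O_i,O_j)$. Shifting time separately on each disc, we write the integral for $kg_\ell$ as
\[
\int_\R\sum_j\br{\Theta(X_{t+t_j}),k(t+t_j,\cdot)g_\ell1_{O_j}}\dd t .
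\]
By spacelike stationarity and Lemma~\ref{static}(ii), for each $t$ the sum has the law of $\br{\Theta(X_0),\varphi_{t,\ell}}$, where $\varphi_{t,\ell}=\sum_jk(t+t_j,\cdot)g_\ell1_{O_j}$. These functions are uniformly bounded and vanish for $t$ outside a bounded set. For a.e.\ $t$ they converge weak-$*$ to $k(t+(1-\delta)\Sigma(\cdot),\cdot)$.

Now use Minkowski's inequality, Lemma~\ref{static}(i) and \eqref{mom}, which also holds under $\mu_1^\Phi$ by the Cauchy--Schwarz inequality. This gives the claim with $(1-\delta)\Sigma$ in place of $\Sigma$. Let $\delta\to0$.
\end{proof}

\section{Regularity estimates}

The aim of this section is to bound the velocity derivative of the transition semigroup along the force. We write $\Theta[X]$ for the distribution $1_{[0,T]}(t)\Theta(X_t)$ on $\R\times\T^2$, and define $\Theta_\eps[X]$ in the same way. The variables dual to $(t,x)$ are $(\tau,\xi)$.

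\subsection{Estimates near the light cone}

Let $\mathscr K(N,M)$ be the class of smooth kernels on $\R\times\R^2$ with
\[
|k(t,x)|\le C_A\,M\br{Mt}^{-A}\,N^2\br{Nx}^{-1/2}\br{N(|t|-|x|)}^{-A}\quad\text{for all }A,
\]
where the $C_A$ do not depend on $N,M$. If $\mathfrak a$ is smooth, radial and supported in $\frac12\le|\xi|\le2$, the asymptotics of the Bessel function $J_0$ and integration by parts give the standard bound
\begin{equation}\label{bessel}
\Big|\int e^{ix\cdot\xi\pm it|\xi|}\mathfrak a(\xi/N)\dd\xi\Big|\le C_AN^2\br{Nx}^{-1/2}\br{N(|t|-|x|)}^{-A}.
\end{equation}
Fix an even $\chi\in C_c^\infty((-2,2))$ with $\chi=1$ on $[-1,1]$. Let $\Pi_{N,M}$ be the multiplier with symbol
\[
p_N(\xi)\sum_\pm\chi\Big(\frac{\tau\pm|\xi|}M\Big)\quad\text{if }M\le N/8,\qquad p_N(\xi)\chi\Big(\frac\tau{32M}\Big)\quad\text{otherwise}.
\]
This symbol equals $p_N(\xi)$ where $||\tau|-|\xi||\le M$. The kernels of $\Pi_{N,M}$ and $\Pi_{N,M}^2$ belong to $\mathscr K(N,M)$.

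\begin{lem}\label{cone}
Let $X$ be spacelike stationary, $k\in\mathscr K(N,M)$ and $m\ge2$. Then
\begin{align}
\|(k*\Theta[X])(t,x)\|_{L^m}&\le Cm^{b/2}\br t^{-2}N^{1/2}M^{a-1/2},\label{coneA}\\
\big\|\,\|\Pi_{N,M}\Theta[X]\|_{L^2(\R\times\T^2)}\big\|_{L^m}&\le Cm^{b/2}(NM)^{(1+a)/4}.\label{coneB}
\end{align}
\end{lem}
\begin{proof}
We split each kernel by a smooth partition of unity into balls of radius one and apply Lemma~\ref{slice}. The factor $\br t^{-2}$ comes from the decay of the kernel in time. If $M>N/8$, the choice $\Sigma=0$ gives the bound $Cm^{b/2}\br t^{-2}N^a$, which implies both claims. So let $M\le N/8$.

For \eqref{coneA}, we treat the two signs of time in $k$ separately and slice by light cones. For $t'+|y|\ge0$,
\[
|k(\pm(t'+|y|),y)|\le CMN^{3/2}|y|^{-1/2}\br{My}^{-4}\br{Nt'}^{-2}.
\]
The $L^q$ norms of $|y|^{-1/2}\br{My}^{-4}$ over the balls add up to at most $CM^{a-3/2}$. The integral over $t'$ contributes $CN^{-1}$. This proves \eqref{coneA}.

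For \eqref{coneB}, we slice by null planes. Use a smooth angular partition of unity in $\xi$ with $O(1/\theta)$ sectors of aperture $\theta=(M/N)^{1/2}$ and directions $\omega_j$, as in \cite{SSS}. On such a sector, $|\xi|-\omega_j\cdot\xi$ is of size $O(M)$ and is smooth on the scales $N$ along $\omega_j$ and $N\theta$ across it. Integration by parts bounds the kernel of the corresponding piece of $\Pi_{N,M}$ by
\[
C_AN^2\theta M\br{Mt}^{-A}\br{N(t\pm\omega_j\cdot x)}^{-A}\br{N\theta\,\omega_j^\perp\cdot x}^{-A}.
\]
Take $\Sigma(x)=\mp\omega_j\cdot x$. The $L^m$ norm of this piece of $\Pi_{N,M}\Theta[X]$ at $(t,x)$ is then at most $Cm^{b/2}\br t^{-2}$ times
\[
N^2\theta M\cdot N^{-1}\cdot(MN\theta)^{-1/q}=(MN\theta)^{a/2}.
\]
The sectors have bounded overlap. Plancherel's theorem and Minkowski's inequality therefore give the bound $Cm^{b/2}\theta^{-1/2}(MN\theta)^{a/2}=Cm^{b/2}N^{(1+a)/4}M^{(3a-1)/4}$, and $3a-1<1+a$.
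\end{proof}

Interpolate between \eqref{coneB} and the $L^{2p}(\R\times\T^2)$ bound that follows from \eqref{coneA}. The weight of \eqref{coneB} is $1/(p-1)$, and for $m\ge2p$ we get
\[
\big\|\,\|\Pi_{N,M}\Theta[X]\|_{L^p}\big\|_{L^m}\le Cm^{b/2}N^{\frac12-\frac{1-a}{4(p-1)}}M^{a-\frac12+\frac1{p-1}} .
\]
We fix $p>3$ with $a+\frac1{p-1}+\frac3p<1$. We then fix $r\in(\frac{1+a}4,\frac12)$ so close to $\frac12$ that the norm
\[
\tn{\cV}=\sum_{N,M}(NM)^{-r}\big(\|\Pi_{N,M}\cV\|_{L^2}+M^{3/p}\|\Pi_{N,M}\cV\|_{L^p}\big)
\]
satisfies
\begin{equation}\label{K0}
\big\|\,\tn{\Theta[\Psi]}\,\big\|_{L^m(\Pb^0)}\le Cm^{b/2}\quad\text{for all }m\ge2.
\end{equation}
Finally, we fix $s$ with $\max\{r,b/2\}<s<\frac12$.

Let $\vartheta\in C_c^\infty(\R)$ equal one on $[-1,T+1]$, and set
\[
\cI\cV=-\lambda\,(\vartheta1_{\{t>0\}}\cS)*\Im\cV,\qquad \cR(N,M)=\{(\tau,\xi):|\xi|\le N,\ ||\tau|-|\xi||\le M\}.
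\]
A function $w$ is called \emph{admissible with constant $\cK$} if $w=\sum_{N,M}w_{N,M}$, where $w_{N,M}$ is real, has Fourier support in $\cR(C_0N,C_0M)$, and satisfies $\|w_{N,M}\|_\infty\le\cK(NM)^{-s}$. The constant $C_0$ depends only on $\gamma$.

\begin{lem}\label{adm}
If $X$ is spacelike stationary, then $\cI\Theta[X]$ is admissible with a constant $\cK$ such that $\|\cK\|_{L^m}\le Cm^{b/2}$. In particular, $\cK^{1/s}$ has all exponential moments.
\end{lem}
\begin{proof}
For $N\ge N_0(\gamma)$, the symbol of $\vartheta(t)P_N\cS(t)$ is $N^{-1}\sum_\pm e^{\pm it|\xi|}\mathfrak a_\pm(t,\xi/N)$. The functions $\mathfrak a_\pm$ are radial, compactly supported and bounded in $C^\infty$, uniformly in $N$. Decompose $1_{\{t>0\}}\mathfrak a_\pm$ into Littlewood--Paley pieces in time. Its only singularity is a jump at $t=0$, so the piece at frequency $M$ is $O(\br{Mt}^{-A})$, together with its $\xi$-derivatives. By \eqref{bessel}, the resulting kernel lies in $(NM)^{-1}\mathscr K(N,M)$. For $N<N_0$, we decompose $\vartheta1_{\{t>0\}}P_N\cS$ directly in time, with the same conclusion.

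This defines pieces $w_{N,M}$ with the required Fourier support. By \eqref{coneA},
\[
\|w_{N,M}(t,x)\|_{L^m}\le Cm^{b/2}\br t^{-2}N^{-1/2}M^{a-3/2}.
\]
Bernstein's inequality costs a factor $C(N^2M)^{1/m}$. For large $m$, the series $\cK=\sum(NM)^s\|w_{N,M}\|_\infty$ therefore has the stated bound. The last claim follows from $b<2s$.
\end{proof}

\subsection{Products and stability}

We use atomic versions of the wave-Sobolev spaces, for which see \cite{KS}. They depend on a frequency scale $\sigma\ge1$, which will be chosen at random.

\begin{defn}
For $j\in\{2,\infty\}$, let $\cA^j_\sigma$ be the Banach space of functions on $\R\times\T^2$ with norm
\[
\|f\|_{\cA^j_\sigma}=\inf\sum_i\Big(\frac{N_iM_i}{\sigma^2}\Big)^r\|f_i\|_{L^j}.
\]
The infimum is over all decompositions $f=\sum_if_i$ such that $\hat f_i$ is supported in $\cR(N_i,M_i)$ with $N_i,M_i\ge\sigma$. Let $\|\cdot\|_*$ be the norm dual to $\cA^2_1$. Let $\cH_\sigma$ be the Hilbert space with norm $\|\mathfrak m_\sigma^{1/2}\hat f\|_{L^2}$, where
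\[
\mathfrak m_\sigma(\tau,\xi)=(1+|\xi|/\sigma)(1+||\tau|-|\xi||/\sigma).
\]
\end{defn}
Different values of $\sigma$ give equivalent norms, and Schwartz functions are dense in $\cA^2_\sigma$. Since $r<\frac12$, a dyadic decomposition gives
\[
\sigma^{-1}\|f\|_{\cA^2_1}\le\|f\|_{\cA^2_\sigma}\le C\|f\|_{\cH_\sigma}.
\]

\begin{lem}\label{prod}
The following hold with constants independent of $\sigma$, where $\nabla$ is the space-time gradient.
\begin{enumerate}
\item[(i)] $\|fg\|_{\cA^j_\sigma}\le8\|f\|_{\cA^\infty_\sigma}\|g\|_{\cA^j_\sigma}$ and $\|f\|_{\cA^\infty_\sigma}\le C(\|f\|_\infty+\sigma^{-1}\|\nabla f\|_\infty)$.
\item[(ii)] If $w$ is admissible with constant $\sigma^s$, and $\eta$ is real with $\|\nabla\eta\|_\infty\le1$, then $w\in\cA^\infty_\sigma$ and $\|e^{i\beta(w+\eta)}\|_{\cA^\infty_\sigma}\le C$.
\item[(iii)] For a compactly supported distribution $\cV$, we have $\|\cV\|_*\le C\sum(NM)^{-r}\|\Pi_{N,M}\cV\|_{L^2}$. If $\tn\cV<\infty$, $f\in\cA^2_\sigma\cap\cA^\infty_\sigma$ and $g\in\cA^2_\sigma$, then
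\[
|\br{\cV,fg}|\le C\sigma\tn\cV\,\|f\|_{\cA^2_\sigma}\|g\|_{\cA^2_\sigma}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $N'\le N$, with $N,M,N',M'\ge\sigma$, and put $\tilde M=M+M'+2N'$. The triangle inequality gives
\begin{equation}\label{sumset}
\cR(N,M)+\cR(N',M')\subset\cR(2N,\tilde M),\qquad\frac{2N\tilde M}{\sigma^2}\le8\,\frac{NM}{\sigma^2}\,\frac{N'M'}{\sigma^2}.
\end{equation}
This proves the first part of (i). The second part follows from a space-time Littlewood--Paley decomposition, as $2r<1$.

For (ii), write $w=w'+w''$, where $w'$ collects the pieces with $N,M\le\sigma$. Then $\|\nabla w'\|_\infty\le C\sigma$, so (i) bounds $e^{i\beta(w'+\eta)}$. Since $r<s$,
\[
\|w''\|_{\cA^\infty_\sigma}\le C\sigma^s\sum_{\max\{N,M\}>\sigma}(NM)^{-s}(1+N/\sigma)^r(1+M/\sigma)^r\le C .
\]
The exponential series and (i) bound $e^{i\beta w''}$.

For (iii), mollifications of $\cV$ converge in the norms on the right, so we may assume that $\cV$ is smooth. A function with Fourier support in $\cR(N,M)$ is reproduced by $\sum_{K\le2N}\Pi_{K,M}$, after rounding $M$ up to a power of two. This gives the first bound. Now let $f$ and $g$ have Fourier supports in $\cR(N,M)$ and $\cR(N',M')$, where $N'\le N$ by symmetry. By \eqref{sumset} and the inequalities of H\"older and Bernstein,
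\[
|\br{\cV,fg}|\le C\tn\cV N^r\tilde M^{r-3/p}\|f\|_{L^2}(N'^2M')^{1/p}\|g\|_{L^2}\le C\tn\cV(N\tilde M)^r\|f\|_{L^2}\|g\|_{L^2}.
\]
Use \eqref{sumset} once more and sum over the pieces.
\end{proof}

By duality, (i) defines the product $\cV f$ whenever $\|\cV\|_*<\infty$ and $f\in\cA_1^\infty$.

\begin{prop}\label{stab}
Let $\cV$ be supported in $[0,T]\times\T^2$ with $\tn\cV<\infty$, and let $\eta\in C_c^\infty$ be real with $\|\nabla\eta\|_\infty\le1$. Suppose that $w_1,w_2$ are admissible with constants $\cK_1,\cK_2$ and that
\[
w_1=\cI(\cV e^{i\beta(\eta+w_1)}),\qquad w_2=\cI(\cV e^{i\beta w_2}).
\]
Then, for every trigonometric polynomial $\phi$,
\[
\|\br{w_1-w_2,\phi}\|_{H^1(0,T)}\le C_\phi\exp\Big(C\big(\tn\cV+\cK_1^{1/s}+\cK_2^{1/s}\big)\Big)\|\cV\eta\|_* .
\]
\end{prop}
\begin{proof}
Set $y=w_1-w_2$ and $\sigma=C_1(1+\tn\cV+\cK_1^{1/s}+\cK_2^{1/s})$, with $C_1$ large. We have
\[
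e^{i\beta(\eta+w_1)}-e^{i\beta w_2}=\mathcal G\,(\eta+y),\qquad\mathcal G=i\beta\int_0^1e^{i\beta(w_2+\theta(\eta+y))}\dd\theta ,
\]
and $\|\mathcal G\|_{\cA^\infty_\sigma}\le C$ by Lemma~\ref{prod}(ii). The distribution $H=e^{-\sigma t}\cV\mathcal G(\eta+y)$ lies in the dual of $\cA^2_\sigma$, hence in $\cH_\sigma^*$.

Let $\zeta=-\lambda(e^{-\sigma t}1_{\{t>0\}}\cS)*\Im H$, so that $\zeta=e^{-\sigma t}y$ for $t<T+1$. The convolution has symbol $1/d_\sigma$, where $d_\sigma=(\sigma+i\tau)^2+\gamma(\sigma+i\tau)+1+|\xi|^2$. Factorising $(\sigma+i\tau)^2+|\xi|^2$, we find for $\sigma\ge4(1+\gamma)$ that
\begin{equation}\label{symbol}
|d_\sigma|\ge\tfrac14(\sigma+||\tau|-|\xi||)(\sigma+|\tau|+|\xi|)\ge\tfrac14\sigma^2\mathfrak m_\sigma .
\end{equation}
Thus $\|\zeta\|_{\cH_\sigma}\le C\sigma^{-2}\|H\|_{\cH_\sigma^*}$.

Let $\vartheta_0\in C_c^\infty((-1,T+1))$ equal one near $[0,T]$. Then
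\[
H=\cV\,\mathcal G\vartheta_0\zeta+(\cV\eta)\,\mathcal G\min\{e^{-\sigma t},2\}.
\]
The function $\vartheta_0\zeta=\vartheta_0e^{-\sigma t}y$ belongs to $\cA^\infty_\sigma$. The functions $\vartheta_0$ and $\min\{e^{-\sigma t},2\}$ have norm at most $C$ in $\cA^\infty_\sigma$. By Lemma~\ref{prod},
\[
\|H\|_{\cH_\sigma^*}\le C\sigma\tn\cV\,\|\zeta\|_{\cH_\sigma}+C\sigma\|\cV\eta\|_*\le\frac{C\tn\cV}\sigma\|H\|_{\cH_\sigma^*}+C\sigma\|\cV\eta\|_* .
\]
For large $C_1$, the first term on the right can be absorbed. The first inequality in \eqref{symbol} gives $\|\br{\zeta,\phi}\|_{H^1(\R)}\le C_\phi\|H\|_{\cH^*_\sigma}$. Multiplying by $e^{\sigma t}$ concludes the proof.
\end{proof}

\subsection{The derivative of the transition semigroup}

For a real trigonometric polynomial $h$, let $\partial_h$ denote the weak derivative with respect to $\mu$ in the direction $(0,h)$. We write $\cS h$ for the function $(t,x)\mapsto\cS(t)h(x)$, and $\E_B$ for expectation over the noise.

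\begin{prop}\label{flow}
\begin{enumerate}
\item[(i)] As $\eps\to0$, $Z^\eps$ converges in probability in $C([0,T];W)$ to a mild solution $Z=(X,Y)$ of \eqref{sde}. Under $\Pb^\Phi$, each $Z_t$ has law $\mu^\Phi$.
\item[(ii)] For $g\in\FC$ and $c\ge0$, set $f_t(z)=\E_B\,g(Z_t(z))$ and $F=\int_0^Te^{-ct}f_t\dd t$. Then $\partial_hF$ exists and lies in every $L^m(\mu)$, $m<\infty$. There is $\Lambda\in\bigcap_{m<\infty}L^m(\Pb^0)$ such that, for a.e.\ $z$ and all $h$,
\begin{equation}\label{deriv}
|\partial_hF(z)|\le\E_B\big[\Lambda\big(\|\Theta[\Psi]\,\cS h\|_*+\|h\|_{H^{-1}}\big)\big].
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
(i) By stationarity, $\int_0^T\|D\Phi_\eps(X_t^\eps)\|_{H^{-1}}^2\dd t$ is bounded in probability as $\eps\to0$. By Duhamel's formula, $Z^\eps-Z^0$ is then bounded in probability in $C([0,T];L^2\times H^{-1})\cap C^{1/2}([0,T];W)$, and so it is tight in $C([0,T];W)$. Given two null sequences $\eps_n$ and $\eps_n'$, we pass to a subsequence along which $(Z^0,Z^{\eps_n},Z^{\eps_n'})$ converges in law to some $(Z^0,Z,Z')$.

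Each $Z_t$ has law $\mu^\Phi$. The maps $D\Phi_\delta$ are bounded and continuous, and
\[
\lim_{\delta\to0}\lim_{\eps\to0}\int\|D\Phi_\eps-D\Phi_\delta\|_{H^{-1}}\dd\mu_1^{\Phi_\eps}=0 .
\]
We can therefore pass to the limit in Duhamel's formula. This gives $Z-Z^0=(w,\partial_tw)$ on $[0,T]$, with $w=\cI\Theta[X]$. By Proposition~\ref{spacelike} and Lemma~\ref{adm}, $w$ is admissible. We claim that a.s.
\begin{equation}\label{ident}
\Theta[X]=\Theta[\Psi]e^{i\beta w}.
\end{equation}
Start from the identity $\Theta_\eps[X]=\Theta_\eps[\Psi]e^{i\beta J_\eps w}$. Its left side converges to $\Theta[X]$ in $L^1([0,T];H^{-1})$ in probability. Also $J_\eps w\to w$ in the Banach algebra $\cA_1^\infty$, by dominated convergence over the pieces.

It remains to see that $\|\Theta_\eps[\Psi]-\Theta[\Psi]\|_*\to0$ in probability. If $\Psi'$ is an independent copy of $\Psi$ under $\Pb^0$, then $J_\eps\Psi+(1-J_\eps^2)^{1/2}\Psi'$ is another copy. The conditional expectation of its $\Theta[\cdot]$ given $\Psi$ is $\Theta_\eps[\Psi]$. By Jensen's inequality, \eqref{coneB} holds for $\Theta_\eps[\Psi]$, uniformly in $\eps$. For fixed $N,M$, Lemma~\ref{static} gives $\Pi_{N,M}\Theta_\eps[\Psi]\to\Pi_{N,M}\Theta[\Psi]$ in $L^2$. Lemma~\ref{prod}(iii) and dominated convergence now prove \eqref{ident}.

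The same reasoning applies to $Z'$. Proposition~\ref{stab} with $\cV=\Theta[\Psi]$ and $\eta=0$ gives $Z=Z'$ a.s. By the Gy\"ongy--Krylov lemma \cite[Lemma 1.1]{GK}, $Z^\eps$ converges in probability. Its limit has all the properties just established.

(ii) Let $\cK=\cK(z,B)$ be the constant of Lemma~\ref{adm} for this limit. By \eqref{K0} and Lemma~\ref{adm},
\[
\Lambda_0=C\exp\big(C(\tn{\Theta[\Psi]}+\cK^{1/s})\big)
\]
lies in every $L^m(\Pb^0)$, for any $C$. The shift $z\mapsto z_\delta=z+(0,\delta h)$ preserves null sets. It replaces $\Theta[\Psi]$ by $\Theta[\Psi]e^{i\beta\eta}$, where $\eta=\delta\vartheta\cS h$. For small $\delta>0$, \eqref{ident} allows us to apply Proposition~\ref{stab} to the solutions starting at $z_\delta$ and $z$. Since $g$ is a Lipschitz function of finitely many modes,
\[
\frac{|F(z_\delta)-F(z)|}\delta\le\E_B\big[\Lambda_0(z,B)\Lambda_0(z_\delta,B)\big(\|\Theta[\Psi]\cS h\|_*+\|h\|_{H^{-1}}\big)\big].
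\]
By the Cameron--Martin theorem and the continuity of translations, the right side converges in every $L^m(\mu)$ to the right side of \eqref{deriv} with $\Lambda=\Lambda_0^2$. Hence the difference quotients are bounded in $L^m(\mu)$, and their weak limit $\partial_hF$ satisfies \eqref{deriv}. Both sides are seminorms in $h$. The bound thus extends from trigonometric polynomials with rational coefficients to all $h$, outside a single null set.
\end{proof}

We want to insert the force for $h$ in \eqref{deriv}. The resulting wave $\cS h$ has regularity just below $1-\alpha$, which is not enough for Lemma~\ref{prod}. Its product with $\Theta[\Psi]$ is controlled by the following estimate.

\begin{lem}\label{four}
Let $z,\tilde z$ be as in \eqref{mehler} and independent of $B$. Let $\Psi$ start at $z$, and set $h=J_\eps D\Phi(\tilde u)$. There is $m_1>2$ such that
\[
\sup_\eps\big\|\,\|\Theta[\Psi]\,\cS h\|_*\big\|_{L^{m_1}}<\infty .
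\]
\end{lem}
\begin{proof}
Let $\kappa_t$ be the kernel of $P_KJ_\eps\cS(t)$, $0<t\le T$. By \eqref{kernel}, \eqref{bessel} and Plancherel's theorem,
\[
\|\kappa_t\|_{L^1}\le C\min\{t,K^{-1/2}\},\qquad\|\kappa_t\|_{L^2}\le C .
\]
It follows that
\begin{equation}\label{kappa}
\|\kappa_t\|_{L^q}\le CK^{(a-1)/2},\qquad t^{-2a}\|\kappa_t\|_{L^1}\le CK^{(a-1)/2}t^{-a}.
\end{equation}
It suffices to estimate $\cV_K=\Theta[\Psi]\,(\kappa_t*\Theta(\pm\tilde u))$ and to sum over $K$.

Write $\mathbf x=(t,x)$, $\mathbf x'=(t',x')$, $\mathbf y=(0,y)$ and $\mathbf y'=(0,y')$. Let $d$ be the sum of the distances in time and space, and $d_\eps=d+\eps$. The covariance of $\Psi$ and $\tilde u$ is $J_\eps\Gamma$. A Gaussian computation for $\Theta_\delta$, followed by $\delta\to0$, shows that $\E[\cV_K(\mathbf x)\overline{\cV_K(\mathbf x')}]$ is the integral over $y,y'$ of $\kappa_t(x-y)\kappa_{t'}(x'-y')$ times
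\[
\exp\Big(\beta^2\big[\Gamma(\mathbf x-\mathbf x')+G(y-y')\big]\pm\beta^2\big[J_\eps\Gamma(\mathbf x-\mathbf y')+J_\eps\Gamma(\mathbf x'-\mathbf y)-J_\eps\Gamma(\mathbf x-\mathbf y)-J_\eps\Gamma(\mathbf x'-\mathbf y')\big]\Big).
\]
We use the Ptolemy-type inequality
\begin{equation}\label{ptol}
d_\eps(\mathbf x,\mathbf y')\,d_\eps(\mathbf x',\mathbf y)\le4\,d_\eps(\mathbf x,\mathbf y)\,d_\eps(\mathbf x',\mathbf y')+9\,d(\mathbf x,\mathbf x')\,d(\mathbf y,\mathbf y').
\end{equation}
To check it, let $A=d_\eps(\mathbf x,\mathbf y)$ and $A'=d_\eps(\mathbf x',\mathbf y')$, and let $\ell\le\ell'$ be the two distances in the last term. The left side is at most $(A+\ell)(A'+\ell)$. If $A,A'\le4\ell'$, this is at most $AA'+9\ell\ell'$. Otherwise $|A-A'|\le2\ell'$ forces $A,A'\ge\ell$, and it is at most $4AA'$.

Apply Lemma~\ref{log} and \eqref{ptol}, exchanging $\mathbf y$ and $\mathbf y'$ for one of the two signs. The distances from $\mathbf x$ and $\mathbf x'$ to time zero are $t$ and $t'$. Hence the exponential is at most
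\[
C\big(d(\mathbf x,\mathbf x')^{-2a}|y-y'|^{-2a}+(tt')^{-2a}\big).
\]
By \eqref{kappa} and the Hardy--Littlewood--Sobolev inequality,
\begin{equation}\label{cov}
\big|\E[\cV_K(\mathbf x)\overline{\cV_K(\mathbf x')}]\big|\le CK^{a-1}\big(d(\mathbf x,\mathbf x')^{-2a}+(tt')^{-a}\big).
\end{equation}

To compute $\E\|\Pi_{N,M}\cV_K\|_{L^2}^2$, we integrate this covariance against the kernel $k\in\mathscr K(N,M)$ of $\Pi_{N,M}^2$. Note that $\int|k(t,x)|\dd x\le CM\br{Mt}^{-3}\br{Nt}^{1/2}$. In the first term of \eqref{cov}, bound $d$ from below by the spatial distance if $|t-t'|\le1/N$, and by $|t-t'|$ otherwise. Since $a>\frac34$, both regions contribute at most $C\min\{M/N,1\}N^{2a}\le C(NM)^a$. The second term contributes at most
\[
CN^{1/2}\int_0^\infty\!\!\int_0^\infty M\br{M(t-t')}^{-2}(tt')^{-a}\dd t\dd t'\le CN^{1/2}M^{2a-1}\le C(NM)^a .
\]
Thus the random variable $\|\Pi_{N,M}\cV_K\|_{L^2}$ has $L^2$ norm at most $CK^{(a-1)/2}(NM)^{a/2}$.

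Its $L^4$ norm is at most $CNK^3$, by Lemma~\ref{static} and the bound $\|f_1f_2\|_{H^{-1}}\le C\|f_1\|_{H^{-1}}\|f_2\|_{C^1}$. Since $r>a/2$, interpolation gives $m_1>2$ and $\delta>0$ such that its $L^{m_1}$ norm is at most $CK^{-\delta}(NM)^{r-\delta}$. Lemma~\ref{prod}(iii) and summation over $K,M,N$ finish the proof.
\end{proof}

\section{Essential m-dissipativity}

\begin{thm}\label{main}
Let $0<\beta^2<4\pi$, $\lambda\in\R$ and $\gamma\ge0$. Then $(L^\Phi,\FC)$ is essentially m-dissipative on $L^2(\mu^\Phi)$. Its closure generates the semigroup $T_tg(z)=\E_B\,g(Z_t(z))$, which is sub-Markovian and conservative and leaves $\mu^\Phi$ invariant. If $\gamma=0$, then $(L^\Phi,\FC)$ is essentially skew-adjoint.
\end{thm}
\begin{proof}
Let $g$, $c$, $f_t$ and $F$ be as in Proposition~\ref{flow}, and set $\Xi=cF-g+e^{-cT}f_T$. Both $F$ and $\Xi$ are bounded. For the finite dimensional diffusion with potential $\Phi_\eps$, the analogue of the following identity is classical. Letting $\eps\to0$ with Proposition~\ref{flow}(i), we obtain
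\begin{equation}\label{weak}
\int F\,\hat L^\Phi\psi\dd\mu^\Phi=\int\Xi\,\psi\dd\mu^\Phi\qquad\text{for all }\psi\in\FC .
\end{equation}
We show that $F\in D(L^\Phi)$ by proving that $L^\Phi\cM_\eps F$ is bounded in $L^2(\mu^\Phi)$. Define
\[
I_\eps(z,\tilde z)=\partial_hF(z)\big|_{h=J_\eps D\Phi(\tilde u)} .
\]
By \eqref{deriv}, Lemma~\ref{four} and H\"older's inequality, $I_\eps$ is bounded in $L^{m_2}$, uniformly in $\eps$, for a fixed $m_2\in(2,m_1)$. We treat the two terms of
\begin{equation}\label{split}
L^\Phi\cM_\eps F=L^0\cM_\eps F-\br{D\Phi,D_2\cM_\eps F}
\end{equation}
separately. Since $\partial_h\cM_\eps F=\cM_\eps\partial_{J_\eps h}F$, we have
\[
\br{D\Phi(u),D_2\cM_\eps F(z)}=\E[I_\eps(\tilde z,z)\mid z].
\]
By exchangeability, this term is bounded in $L^{m_2}(\mu)$.

For the other term, we test \eqref{weak} with $\psi e^{\Phi_\eps}\in\FC$. We have
\[
\hat L^\Phi(\psi e^{\Phi_\eps})=e^{\Phi_\eps}\big(\hat L^0\psi+\br{D\Phi,D_2\psi}-\psi\br{v,D\Phi_\eps}\big).
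\]
We integrate the last term by parts in $v$. Since $D\Phi_\eps(u)=\E[J_\eps D\Phi(\tilde u)\mid z]$, the derivative of $F$ in the direction $D\Phi_\eps(u)$ is $\E[I_\eps(z,\tilde z)\mid z]$. Therefore
\[
\int F\big(\hat L^0\psi+\br{D\Phi-D\Phi_\eps,D_2\psi}\big)e^{\Phi_\eps-\Phi}\dd\mu=\int\big(\Xi+\E[I_\eps(z,\tilde z)\mid z]\big)\psi\,e^{\Phi_\eps-\Phi}\dd\mu .
\]
As $\eps\to0$, $e^{\Phi_\eps-\Phi}\to1$ and $\br{D\Phi-D\Phi_\eps,D_2\psi}\to0$ in every $L^m(\mu)$. Hence, with $m_2'$ the conjugate exponent,
\[
\Big|\int F\,\hat L^0\psi\dd\mu\Big|\le C\|\psi\|_{L^{m_2'}(\mu)}\qquad\text{for all }\psi\in\FC .
\]
Because $\int(L^0\cM_\eps F)\psi\dd\mu=\int F\,\hat L^0\cM_\eps\psi\dd\mu$, the first term in \eqref{split} is also bounded in $L^{m_2}(\mu)$.

As $m_2>2$ and $e^{-\Phi}$ has all moments, $L^\Phi\cM_\eps F$ is bounded in $L^2(\mu^\Phi)$. Moreover $\cM_\eps F\in\FC$ and $\cM_\eps F\to F$ in $L^2(\mu^\Phi)$. By \eqref{weak}, $L^\Phi\cM_\eps F$ converges weakly to $\Xi$. The graph of the closure is weakly closed, so
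\begin{equation}\label{core}
F\in D(L^\Phi)\qquad\text{and}\qquad(c-L^\Phi)F=g-e^{-cT}f_T .
\end{equation}
Take $c=1$. Since $T$ is arbitrary and $|f_T|\le\|g\|_\infty$, the closure of the range of $1-L^\Phi$ contains $\FC$. The Lumer--Phillips theorem gives essential m-dissipativity.

With $c=0$, \eqref{core} says that $(f_t)$ is a mild solution of the Cauchy problem for the generator $L^\Phi$. Hence $f_t=T_tg$. This extends to all $g\in L^2(\mu^\Phi)$ because $Z_t$ has law $\mu^\Phi$, and the stated properties of $T_t$ follow. If $\gamma=0$, the reflection $v\mapsto-v$ conjugates $L^\Phi$ to $-L^\Phi$. Then both $1\mp L^\Phi$ have dense range, which is essential skew-adjointness.
\end{proof}

\section{Hypocoercivity}

We verify the conditions of the Hilbert space method \cite{DMS,GS} for the approximations, uniformly in $\eps$. Let $E$ be the space of real trigonometric polynomials of a fixed degree, large enough to contain the range of $J_\eps$. Let $\nu$ be the marginal of $\mu_1^{\Phi_\eps}$ on $E$. Set $\cE(f)=\int\|Df\|_{L^2}^2\dd\nu$ and let $\mathcal N$ be the generator of this form. The next lemma follows ideas of Aida \cite{Aida} for the first inequality and of \cite{BDL} for the second.

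\begin{lem}\label{ineq}
There is $C$, independent of $\eps$ and $E$, such that for all $f\in C_b^\infty(E)$
\[
\operatorname{Var}_\nu(f)\le C\cE(f),\qquad\int\|D^2f\|_{\mathrm{HS}}^2\dd\nu\le2\int(\mathcal Nf)^2\dd\nu+C\cE(f).
\]
\end{lem}
\begin{proof}
Apply the Gaussian logarithmic Sobolev inequality \cite{Gross} to $fe^{-\Phi_\eps/2}$, and combine it with the entropy inequality. For bounded measurable $\psi$ and Lipschitz $f$, this gives
\begin{equation}\label{ngs}
\int\psi f^2\dd\nu\le4\cE(f)+\log\Big(\int e^{\psi+\|D\Phi_\eps\|_{H^{-1}}^2}\dd\mu_1\Big)\int f^2\dd\nu .
\end{equation}
Take $\psi=A1_{\{f\ne0\}}$. If $\mu_1(f\ne0)\le e^{-2A}$, then \eqref{expmom} bounds the logarithm by a constant independent of $A$. For a fixed large $A$, such functions therefore satisfy $\int f^2\dd\nu\le\cE(f)$.

For general $f$, the Gaussian $L^1$ Poincar\'e inequality and the Cauchy--Schwarz inequality give $\int|f-\mu_1(f)|\dd\mu_1\le C\cE(f)^{1/2}$. So the preceding bound applies to $(|f-\mu_1(f)|-Ce^{2A}\cE(f)^{1/2})_+$. This proves the first inequality.

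For $h\in E$, we have
\[
|D^2\Phi_\eps(h,h)|=|\lambda\beta\br{\Re\Theta_\eps,(J_\eps h)^2}|\le CR_\eps\|(J_\eps h)^2\|_{W^{1,1}}\le\|h\|_{H^1}^2+C_2R_\eps^2\|h\|_{L^2}^2 .
\]
Bochner's identity then gives
\[
\int\|D^2f\|_{\mathrm{HS}}^2\dd\nu\le\int(\mathcal Nf)^2\dd\nu+C_2\int R_\eps^2\|Df\|_{L^2}^2\dd\nu .
\]
Apply \eqref{ngs} with $\psi=8C_2R_\eps^2$ to each partial derivative of $f$. By \eqref{expmom}, the last term is at most $\frac12\int\|D^2f\|_{\mathrm{HS}}^2\dd\nu+C\cE(f)$.
\end{proof}

\begin{thm}\label{hypo}
Let $0<\beta^2<4\pi$, $\lambda\in\R$ and $\gamma>0$. There are $\theta_1,\theta_2\in(0,\infty)$ such that, for all $f\in L^2(\mu^\Phi)$ and $t\ge0$,
\[
\|T_tf-\mu^\Phi(f)\|_{L^2(\mu^\Phi)}\le\theta_1e^{-\theta_2t}\|f-\mu^\Phi(f)\|_{L^2(\mu^\Phi)} .
\]
\end{thm}
\begin{proof}
Consider the Langevin diffusion on $E\times E$ with potential $\Phi_\eps$. Write $A=A^{\Phi_\eps}$ and let $P$ be integration over $v$. The abstract theorem of \cite{DMS,GS} gives the asserted decay, with constants depending only on $\gamma$, $c_A$ and $c_B$, provided that $PAP=0$, $SAP=-\gamma AP$ and, for centred $f$,
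\[
-(Sf,f)\ge\gamma\|(1-P)f\|^2,\qquad\|APf\|^2\ge c_A\|Pf\|^2,\qquad\|(1-P)A^2(1-\mathcal N)^{-1}Pf\|\le c_B\|f\| .
\]
Its domain conditions hold because the total potential is smooth with bounded Hessian. The two identities are immediate, and the first inequality is the Gaussian Poincar\'e inequality. For a function $f$ of $u$ alone,
\[
\|Af\|^2=\cE(f),\qquad\|(1-P)A^2f\|^2=2\int\|D^2f\|_{\mathrm{HS}}^2\dd\nu .
\]
Hence Lemma~\ref{ineq} provides $c_A$ and $c_B$, independent of $\eps$ and $E$.

For $f\in\FC$, the decay estimate thus holds for $\E_Bf(Z_t^\eps)$ in $L^2(\mu^{\Phi_\eps})$, uniformly in $\eps$. It passes to the limit by Proposition~\ref{flow}(i) and Theorem~\ref{main}, and extends to all $f$ by density.
\end{proof}

\section{Uniqueness for the sine-Gordon equation}

We close with the consequences of Theorem~\ref{main} for arbitrary solutions of \eqref{sde}. They need not be spacelike stationary, and nothing is assumed about their difference from the linear solution.

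\begin{cor}\label{unique}
Let $0<\beta^2<4\pi$, $\lambda\in\R$ and $\gamma\ge0$.
\begin{enumerate}
\item[(i)] Let $(\varrho_t)_{t\ge0}$ be measurable and locally bounded in $L^2(\mu^\Phi)$, of any sign. Suppose that for all $f\in\FC$ and $t\ge0$
\[
\int f\varrho_t\dd\mu^\Phi=\int f\varrho_0\dd\mu^\Phi+\int_0^t\!\!\int L^\Phi f\,\varrho_{t'}\dd\mu^\Phi\dd t' .
\]
Then $\varrho_t=T_t^*\varrho_0$.
\item[(ii)] Let $Z'$ solve the martingale problem for $(L^\Phi,\FC)$, and suppose that its marginals have densities that are locally bounded in $L^2(\mu^\Phi)$. Then $Z'$ is a Markov process with transition semigroup $(T_t)_{t\ge0}$. In particular, its law is that of $Z$ with the same initial distribution.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{main}, $\FC$ is a core for the generator of $(T_t)_{t\ge0}$. So the equation in (i) extends to all $f\in D(L^\Phi)$. It also shows that $\varrho$ is weakly continuous. Hence $t'\mapsto\int(T_{t-t'}f)\varrho_{t'}\dd\mu^\Phi$ has derivative zero, which proves (i).

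For (ii), let $H$ be a bounded random variable that is measurable at time $t_0$. The signed measures $\E[H;Z'_{t_0+t}\in\cdot\,]$ have densities as in (i). Therefore $\E[Hf(Z'_{t_0+t})]=\E[H\,T_tf(Z'_{t_0})]$ for all bounded measurable $f$.
\end{proof}

By It\^o's formula, (ii) applies to every stochastically and analytically weak solution of \eqref{sde} with such marginals. Conversely, every initial density in $L^2(\mu^\Phi)$ gives such a solution, by Proposition~\ref{flow}. For $\gamma>0$, Theorem~\ref{hypo} shows that its density converges to one in $L^2(\mu^\Phi)$ at the rate $e^{-\theta_2t}$.

\end{document}
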